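\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Cones over abelian varieties]{Cones over abelian varieties and the Jordan property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zarhin showed that the product of an abelian variety and a rational variety, both of positive dimension, has a non-Jordan group of birational automorphisms. We give a short proof in which B\'ezout's theorem replaces the structure theory of theta groups.
\end{abstract}

\maketitle

\section{Introduction}

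We work over an algebraically closed field $k$ of characteristic zero. Varieties are irreducible and are identified with their sets of $k$-points. The birational $k$-automorphisms of a variety $U$ form a group $\Bir(U)$. The number of elements of a finite set $S$ is denoted by $\#(S)$.

Jordan's theorem says that the groups $\GL_N(k)$ have the following property.

\begin{defn}[Popov {\cite[Def.~2.1]{Popov}}]
A group is {\sl Jordan} if, for some constant $J$, each of its finite subgroups $G$ has a normal commutative subgroup $B$ with $[G:B]\le J$.
\end{defn}

Popov \cite[Sect.~2]{Popov} asked whether $\Bir(U)$ is Jordan for all surfaces $U$. The answer was found by Zarhin \cite{Zarhin}, to whom the next three statements are due.

\begin{thm}
\label{elliptic}
For every elliptic curve $E$, the group $\Bir(E\times\PP^1)$ fails to be Jordan.
\end{thm}

As $\PP^1$ and $\A^1$ are birational, this is the case $g=1$ of a more general result.

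\begin{thm}
\label{main}
For every abelian variety $X$ of dimension $g\ge 1$, the group $\Bir(X\times\A^1)$ fails to be Jordan.
\end{thm}

\begin{cor}
\label{rational}
For every such $X$ and every rational variety $Z$ of dimension $r\ge 1$, the group $\Bir(X\times Z)$ fails to be Jordan.
\end{cor}

\begin{proof}[Proof of Corollary \ref{rational} (assuming Theorem \ref{main})]
The map $\varphi\mapsto\varphi\times\mathrm{id}$ embeds $\Bir(X\times\A^1)$ in $\Bir(X\times\A^1\times\A^{r-1})\cong\Bir(X\times Z)$, and subgroups of Jordan groups are Jordan.
\end{proof}

The proof of Theorem \ref{main} in \cite{Zarhin} quotes Mumford's structure theorem for the theta group of an ample invertible sheaf \cite[Sect.~1]{Mumford66} and then estimates the orders of isotropic subgroups. Mumford's theorem rests in turn on the nondegeneracy of the commutator pairing, which he proves by descent along isogenies. The later treatments known to us also go through this pairing: see \cite{ZarhinTori} and \cite{BZ}, which deal with complex tori, and the recent account in \cite[Sect.~2]{Yasinsky}.

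Our proof uses no pairing, no descent and no structure theorem, and it never computes a commutator. For an elliptic curve it runs as follows. Embed $E$ in $\PP^{n-1}$ by a complete linear system of degree $n\ge 3$. The $n^2$ translations by $n$-torsion points extend to $\PP^{n-1}$. Their lifts to $\SL_n(k)$ form a finite group, which acts faithfully on the cone over $E$, a surface birational to $E\times\PP^1$. A commutative subgroup preserves a hyperplane. That hyperplane meets $E$ in at most $n$ points, so the subgroup induces at most $n$ of the $n^2$ translations and has index at least $n$. In dimension $g$ we cut by $g$ hyperplanes in succession and compare $n^{2g}$ translations with a degree that grows like $n^g$.

The idea of obtaining the finite groups by lifting torsion translations to powers of an ample sheaf is Zarhin's, and our groups are subgroups of the theta groups that he uses, in their classical matrix form. What changes is the reason why their commutative subgroups are small. That reason, Lemma \ref{orbit}, is an elementary form of a known principle: intersections of line bundles linearized by a finite commutative group are represented by invariant zero-cycles. Loginov \cite[Lemma~2.6]{Loginov} proves this by the same kind of induction, and related arguments with Chern numbers appear in work of Haution \cite{Haution} and of Koll\'ar and Zhuang \cite{KZ}. We have not seen the principle applied to Theorem \ref{main}, and we use no result of these papers.

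In Section \ref{cones} we turn matrices into birational automorphisms and state a quantitative form of Theorem \ref{main}. Section \ref{orbits} provides short orbits for commutative groups. The proof is completed in Section \ref{torsion}.

\section{Birational automorphisms of cones}
\label{cones}

\begin{lem}
\label{cone}
Let $X\subset\PP^{N-1}$ be a closed subvariety that lies in no hyperplane, and let $G\subset\SL_N(k)$ be a subgroup that preserves $X$. Then:
\begin{itemize}
\item[(i)] $G$ is isomorphic to a subgroup of $\Bir(X\times\A^1)$;
\item[(ii)] only finitely many elements of $G$ act trivially on $X$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The affine cone $C\subset k^N$ over $X$ is a $G$-stable variety that spans $k^N$. Hence $G$ acts faithfully on $C$ and embeds in $\Bir(C)$. For $x=(z_1:\dots:z_N)\in X$ with $z_1\ne 0$, put $v(x)=(1,z_2/z_1,\dots,z_N/z_1)$. The map
\[
X\times\A^1\dashrightarrow C,\qquad (x,t)\mapsto t\,v(x)
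\]
is birational, with inverse $(z_1,\dots,z_N)\mapsto((z_1:\dots:z_N),z_1)$.

(ii) If $\gamma\in G$ acts trivially on $X$, then $C$ is covered by the finitely many eigenspaces of $\gamma$. Being irreducible, $C$ lies in one of them. Since $C$ spans $k^N$, the matrix $\gamma$ is scalar, and $\SL_N(k)$ contains only $N$ scalar matrices.
\end{proof}

We shall use this lemma in Section \ref{torsion} to prove the following statement. Theorem \ref{main} follows from it by letting $n$ tend to infinity.

\begin{thm}
\label{main1}
Let $X$ be an abelian variety of dimension $g\ge 1$, and let $d$ be its degree in some projective embedding. For each integer $n\ge 1$ there is a finite subgroup of $\Bir(X\times\A^1)$ all of whose commutative subgroups have index at least $n^g/d$.
\end{thm}

\section{Orbits of commutative groups}
\label{orbits}

We need B\'ezout's theorem only for hyperplane sections \cite[Ch.~I, Ths.~7.2 and~7.7]{Hartshorne}: {\sl if $Y\subset\PP^{N-1}$ is a closed subvariety of positive dimension and $H$ is a hyperplane not containing $Y$, then $Y\cap H$ is nonempty, its irreducible components have dimension $\dim Y-1$, and the sum of their degrees is at most $\deg Y$.}

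\begin{lem}
\label{orbit}
If a finite commutative group $B\subset\GL_N(k)$ preserves a closed subvariety $Y\subset\PP^{N-1}$, then some $B$-orbit in $Y$ has at most $\deg Y$ points.
\end{lem}

\begin{proof}
We use induction on $\dim Y$, the case of a point being clear. Let $\dim Y>0$, and choose coordinates in which $B$ is diagonal. The coordinate hyperplanes are $B$-stable and have no common point, so one of them, say $H$, does not contain $Y$.

The group $B$ permutes the irreducible components of $Y\cap H$. Let $Y'$ be one of them, and let $B'\subset B$ be its stabilizer. The images of $Y'$ under $B$ are $[B:B']$ distinct components of the same degree, so B\'ezout's theorem gives $[B:B']\deg Y'\le\deg Y$. By induction, there is $y\in Y'$ with $\#(B'y)\le\deg Y'$. Then
\[
\#(By)\le[B:B']\cdot\#(B'y)\le[B:B']\deg Y'\le\deg Y.\qedhere
\]
\end{proof}

\section{Torsion points}
\label{torsion}

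Let $X$ be an abelian variety of dimension $g\ge1$. Put $T_a(x)=x+a$ for $a,x\in X$, and let $X_n=\{a\in X\mid na=0\}$. Besides the projectivity of $X$, we use two textbook facts \cite[Ch.~II, Sect.~6]{MumfordAV}.
\begin{itemize}
\item[(a)] {\sl The theorem of the square.} For every invertible sheaf $L$ on $X$, the map $a\mapsto T_a^{*}L\otimes L^{-1}$ is a group homomorphism $X\to\Pic(X)$.
\item[(b)] $\#(X_n)=n^{2g}$ for every $n\ge 1$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $L$ be a very ample sheaf on $X$ with top self-intersection number $d$. Embed $X$ in $\PP^{N-1}$ by a basis $s_1,\dots,s_N$ of $H^0(X,L^n)$. Then $X$ lies in no hyperplane and has degree $dn^g$.

Let $a\in X_n$. By (a), the sheaf $(T_a^{*}L\otimes L^{-1})^n$ is trivial, that is, $T_a^{*}L^n\cong L^n$. Such an isomorphism carries $T_a^{*}s_1,\dots,T_a^{*}s_N$ to another basis of $H^0(X,L^n)$. The matrix expressing this basis in terms of $s_1,\dots,s_N$ acts on $X\subset\PP^{N-1}$ as $T_a$. As $k$ is algebraically closed, we may rescale this matrix to have determinant $1$. Consequently the group
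\[
G=\{\gamma\in\SL_N(k)\mid \gamma(X)=X \text{ and } \gamma|_X=T_a \text{ for some } a\in X_n\}
\]
comes with a surjective homomorphism $\pi\colon G\to X_n$, $\gamma\mapsto a$. By Lemma \ref{cone}, the kernel of $\pi$ is finite and $G$ embeds in $\Bir(X\times\A^1)$. In particular, $G$ is finite.

Let $B\subset G$ be a commutative subgroup. Its orbits in $X$ are the cosets of $\pi(B)$, so $\#(\pi(B))\le dn^g$ by Lemma \ref{orbit}. Now (b) gives
\[
[G:B]\ge[X_n:\pi(B)]\ge\frac{n^{2g}}{dn^g}=\frac{n^g}{d}.\qedhere
\]
\end{proof}

\begin{rem}
Zarhin proves slightly more than Theorem \ref{main}: the group $\Bir_1(X\times\A^1)$ of all maps
\[
(x,t)\mapsto(x+a,f(x)t),\qquad a\in X,\ f\in k(X)^{*},
\]
is already not Jordan \cite[Th.~2.1]{Zarhin}. Our proof gives this as well. Indeed, let $\gamma\in G$ and $a=\pi(\gamma)$. With $v$ as in the proof of Lemma \ref{cone}, we have $\gamma(t\,v(x))=f(x)\,t\,v(x+a)$, where $f(x)$ is the first coordinate of $\gamma(v(x))$. Thus $G$ lies in $\Bir_1(X\times\A^1)$. Replacing $n$ by $dn$, we also obtain finite subgroups that satisfy his lower bound $n^g$ for the index.
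\end{rem}

\end{document}
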